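\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Rad}{Rad}

\title[Random Walk with Any Number of Memory Channels]{Phase Transitions for Elephant Random Walks\\ with Any Number of Memory Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random walk with $m$ memory channels recalls $m$ of its past steps, each with the correct sign with probability $p$, and moves according to the sign of their sum. Its phase transitions were found for $m=2$ by Maulik, Roy and Sadhukhan. We determine the phase diagram for every $m\ge2$ and every $p\in(0,1)$. There are always exactly three critical points, and we obtain the limit behavior at and between them. Several of the results are new even for two channels. We find the exact asymptotics of the variance for all $p$, which settles the prediction of Saha (2022) up to logarithmic corrections at the thresholds. We also show that the almost sure limits of the rescaled fluctuations have densities, in the ballistic regime and at its boundary as well as below it.
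\end{abstract}

\maketitle

\section{Introduction}

Long memory can change the scale on which a random process spreads. The \emph{elephant random walk} of \cite{erw} is among the simplest examples. The walker picks one of its earlier steps uniformly at random, repeats it with probability $p$ and reverses it otherwise. The motion is diffusive for $p<3/4$ and superdiffusive for $p>3/4$; see \cite{baur,bercu,coletti}.

Saha \cite{saha} proposed walks that consult $m\ge2$ past steps through independent noisy channels. For $m=2$, a heuristic computation predicted that $\Var(S_n)$, where $S_n$ is the position at time $n$, has order
\begin{equation}\label{eq:saha}
n,\qquad n^{8(2p-1)/3},\qquad n^2
\end{equation}
in three successive ranges of $p$, separated near $0.68$ and $0.88$.

Two papers treat the case $m=2$ rigorously. Maulik, Roy and Sadhukhan \cite{mrs} proved that $S_n/n$ converges for $p\ne7/8$, to a nonzero limit exactly when $p>7/8$. They showed that the fluctuations change at $11/16$, $7/8$ and $(113+\sqrt{97})/128$. Ngo \cite{ngo} then proved transience for $11/16<p\le7/8$, showed that the scaling limit is nonzero for $11/16<p<7/8$, and proved at $p=7/8$ that $n^2/S_n^2-\frac{27}{64}\log n$ converges to a finite random variable. For $p\le 7/8$ these are almost sure or distributional statements, and they do not give the variance.

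We solve the problem for all $m\ge2$. There are exactly three critical points $p_1<p_2<p_3$ (Theorem~\ref{thm:crit}). The walk is recurrent if and only if $p\le p_1$ (Corollary~\ref{cor:rec}) and ballistic if and only if $p>p_2$, with a speed that is continuous at $p_2$ (Theorem~\ref{thm:lln}). Theorem~\ref{thm:fluct} describes the fluctuations for every $p$, and Theorem~\ref{thm:var} gives the variance.

For $m=2$ this adds three things to \cite{mrs,ngo}. First, it proves \eqref{eq:saha}, with constants and with logarithmic corrections at both thresholds. Second, all the almost sure limits of the fluctuations have densities. In particular the limit found in \cite{mrs} for $7/8<p<p_3$ is nonzero, so the rate given there is exact. Third, the iterated logarithm bound of \cite{mrs} for $p>p_3$ becomes an equality with an explicit constant.

The parity of $m$ matters. For odd $m$ there are no ties and the dynamics is one-dimensional. For even $m$, ties produce zero steps, which are later recalled in their turn. The drift is then a planar polynomial vector field of degree $m$, and we have no formula for its equilibria. The hardest point is to show that the leading eigenvalue at the ballistic equilibrium crosses $1/2$ only once. We derive this from a Riccati equation for the probability of a tie. Ties also have an unexpected effect. A second channel lowers the superdiffusive threshold, as observed in \cite{mrs}, but for large even $m$ one more channel \emph{raises} both $p_1$ and $p_2$ (Proposition~\ref{prop:large}).

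Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:related} places it among related processes. Section~\ref{sec:drift} studies the drift, Section~\ref{sec:sa} contains the stochastic approximation arguments, and Section~\ref{sec:proofs} completes the proofs.

\section{The Model and Main Results}\label{sec:model}

\subsection{Random Walk with $m$ Memory Channels}

Fix integers $m\ge2$ and $n_0\ge2$, fix $p\in(0,1)$, and put $\mu=2p-1$. A $\Rad(p)$ variable equals $1$ with probability $p$ and $-1$ otherwise. Let $X_1,\dots,X_{n_0}$ be independent $\Rad(1/2)$ variables. For $n\ge n_0$ let
\[
X_{n+1}=\sgn\Big(\sum_{i=1}^m\alpha_{i,n+1}X_{U_{i,n+1}}\Big),\qquad \sgn 0=0.
\]
Here the $U_{i,n+1}$ are uniform on $\{1,\dots,n\}$, the $\alpha_{i,n+1}$ are $\Rad(p)$, and all are independent of each other and of the past. Thus the sum of the recalled values is truncated at $\pm1$. The case $m=n_0=2$ is the walk of \cite{mrs,ngo}. Write
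\[
S_n=\sum_{k\le n}X_k,\qquad N_n=\sum_{k\le n}X_k^2,\qquad \Gamma_n=(s_n,r_n)=(S_n/n,\,N_n/n),
\]
and let $\E_n$ denote conditional expectation given the history up to time $n$.

For $(u,r)$ in the triangle $\T=\{|u|\le r\le1\}$, let $T_j$ be a sum of $j$ independent variables that equal $\pm1$ with probabilities $(r\pm u)/2$ and $0$ otherwise. Define the polynomials
\[
F(u,r)=\E\sgn T_m,\qquad G(u,r)=\Pp(T_m\ne0),\qquad K(u,r)=F(u,r)/u.
\]
Then
\begin{equation}\label{eq:H}
\E_n(X_{n+1},X_{n+1}^2)=H(\Gamma_n),\qquad H(s,r):=\big(F(\mu s,r),G(\mu s,r)\big).
\end{equation}

\subsection{The Critical Points}

For even $m$ and $|u|<1$, let $R(u)$ be the solution $r\in(|u|,1)$ of $G(u,r)=r$. For odd $m$ we have $r_n\equiv1$. In that case we put $R\equiv1$ and \emph{discard the second coordinate of all vectors and matrices}. Set
\[
k(u)=K(u,R(u))=K_m-b_mu^2+O(u^4).
\]
Lemma~\ref{lem:curve} shows that $R$ is well defined, that $b_m>0$, and that $k$ decreases strictly from $K_m$ to $1$ on $[0,1)$. Define
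\[
r_*=R(0),\quad a=\mu K_m,\quad \kappa_m=\sqrt{\frac{K_m^3}{2b_m}},\quad
p_1=\frac12+\frac1{4K_m},\quad p_2=\frac12+\frac1{2K_m}.
\]
So $p_1$ and $p_2$ correspond to $a=1/2$ and $a=1$. Let $c_p=0$ for $p\le p_2$. For $p>p_2$, let $c_p$ be the positive solution of $\mu k(\mu c_p)=1$. Put
\[
\gamma_0=(0,r_*),\qquad r_p=R(\mu c_p),\qquad \gamma_p^\pm=(\pm c_p,r_p).
\]
Let $J$ be the Jacobian of $H$ at $\gamma_p^+$, and let $\lambda_p$ be the largest real part of its eigenvalues.

\subsection{Main Results}

All statements hold for every $m\ge2$.

\begin{theorem}[Three Critical Points]\label{thm:crit}
There is a unique $p_3\in(p_2,1)$ with $\lambda_{p_3}=1/2$. Moreover, $\lambda_p=a$ on $[p_1,p_2]$, $\lambda_p\in(1/2,1)$ on $(p_2,p_3)$, and $\lambda_p<1/2$ outside $[p_1,p_3]$. For $p\in[p_1,p_3]$, the number $\lambda_p$ is a simple eigenvalue of $J$, its eigenvector has nonzero first coordinate, and the other eigenvalue (if $m$ is even) is less than $1/2$.
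\end{theorem}

\begin{theorem}[Almost Sure Convergence]\label{thm:lln}
For every $p\in(0,1)$, almost surely $S_n/n\to\Lambda_p$ and $N_n/n\to r_p$, where $\Lambda_p$ has the law of $c_p\Rad(1/2)$. As $p\downarrow p_2$, we have $c_p\sim\kappa_m\sqrt{2(a-1)}$.
\end{theorem}

To state the fluctuation results, let $\mathsf P$ be the spectral projection of $J$ for $\lambda_p$ when $p\in[p_1,p_3]$, and put
\[
\Sigma=\begin{pmatrix}r_p-c_p^2&c_p(1-r_p)\\ c_p(1-r_p)&r_p(1-r_p)\end{pmatrix},\qquad
\sigma_p^2=\begin{cases}\displaystyle\int_0^\infty e^{-t}\big(e^{tJ}\Sigma e^{tJ^\top}\big)_{11}\,dt,&\lambda_p<\frac12,\\[8pt]
(\mathsf P\Sigma\mathsf P^\top)_{11},&\lambda_p=\frac12.\end{cases}
\]
The constant $\sigma_p^2$ is positive. It equals $r_*/(1-2a)$ for $p<p_1$ and $r_*$ for $p=p_1$.

\begin{theorem}[Fluctuations]\label{thm:fluct}\leavevmode
\begin{enumerate}
\item[a)] For $p\in(0,p_1)\cup(p_3,1)$,
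\[
\frac{S_n-n\Lambda_p}{\sqrt n}\stackrel d\to N(0,\sigma_p^2),\qquad
\limsup_{n\to\infty}\frac{\pm(S_n-n\Lambda_p)}{\sqrt{2n\log\log n}}=\sigma_p\quad\text{a.s.}
\]
\item[b)] For $p\in\{p_1,p_3\}$,
\[
\frac{S_n-n\Lambda_p}{\sqrt{n\log n}}\stackrel d\to N(0,\sigma_p^2),\qquad
\limsup_{n\to\infty}\frac{\pm(S_n-n\Lambda_p)}{\sqrt{2n\log n\log\log\log n}}=\sigma_p\quad\text{a.s.}
\]
\item[c)] For $p\in(p_1,p_2)\cup(p_2,p_3)$, the sequence $n^{-\lambda_p}(S_n-n\Lambda_p)$ converges almost surely to a finite random variable $L_p$, and $L_p$ has a density.
\item[d)] For $p=p_2$, the sequence $\sqrt{\log n}\,S_n/n$ converges almost surely to a variable with the law of $\kappa_m\Rad(1/2)$. More precisely, for some constant $\varrho_m$,
\[
\frac{n^2}{S_n^2}-\frac{\log n}{\kappa_m^2}-\varrho_m\log\log n\stackrel{a.s.}{\longrightarrow}\Theta,
\]
where $\Theta$ is finite and has a density.
\end{enumerate}
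\end{theorem}

\begin{theorem}[Variance]\label{thm:var}
As $n\to\infty$, the ratio of $\Var(S_n)$ to the following quantity tends to $1$:
\[
\begin{cases}
r_*n/(1-2a),&p<p_1,\\
r_*n\log n,&p=p_1,\\
\E(L_p^2)\,n^{2a},&p_1<p<p_2,\\
\kappa_m^2\,n^2/\log n,&p=p_2,\\
c_p^2\,n^2,&p>p_2.
\end{cases}
\]
In the third case $0<\E(L_p^2)<\infty$.
\end{theorem}

\begin{corollary}[Transience and Recurrence]\label{cor:rec}
If $p\le p_1$, the walk almost surely visits every integer infinitely often. If $p>p_1$, then $|S_n|\to\infty$ almost surely.
\end{corollary}

\begin{proposition}[Many Channels]\label{prop:large}
As $m\to\infty$,
\[
K_m=\sqrt{2m/\pi}+\frac{\mathbf 1_{\{m\text{ even}\}}}{2\pi}+o(1).
\]
Hence, for all large even $m$, both $p_1$ and $p_2$ are larger with $m+1$ channels than with $m$.
\end{proposition}

\begin{remark}
For $m=2$ we have $r_*=2/3$, $K_2=4/3$, $2a=8(2p-1)/3$ and $\kappa_2^2=64/27$. The critical points are those of \cite{mrs}, and $\varrho_2=0$ by \cite{ngo}. For $p\ge p_3$, the limit law is written in \cite{mrs} as a variance mixture of Gaussians. By reflection symmetry it is in fact a single Gaussian. For $m=3$ we have $k(u)=(3-u^2)/2$ and $(p_1,p_2,p_3)=(2/3,\,5/6,\,11/12)$.
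\end{remark}

\begin{remark}
We do not identify the densities of $L_p$ and $\Theta$, nor prove that they are smooth or positive. We also do not treat odd $m$ with an initial history that contains zero steps.
\end{remark}

\section{Related Stochastic Processes}\label{sec:related}

\subsection{Nonlinear Urns}
Recording each step as a colored ball turns the walk into an urn with $m$ drawings \cite{saha,mrs}. For odd $m$ only two colors occur, and the urn is of the type studied by Hill, Lane and Sudderth \cite{hls}. It also fits the framework of Podder and Roy \cite{podder}, whose limit theorems assume a unique equilibrium. The law of large numbers and the Gaussian limits for odd $m$ are therefore essentially known. We include them because the same proofs apply.

\subsection{Other Elephant Random Walks}
The use of stochastic approximation for nonlinear elephant random walks follows \cite{gerw,mrs}. For the classical walk, the superdiffusive limit has a density by \cite{glr}. That proof uses a distributional fixed-point equation which comes from the linearity of the urn. Lemma~\ref{lem:ac} below needs no linear structure.

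\section{The Drift and Its Equilibria}\label{sec:drift}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. Subscripts $u$ and $r$ denote partial derivatives.

\subsection{The Curve of Equilibria}

For $(u,r)\in\T$ put $z=1-r$ and $w=\sqrt{r^2-u^2}$. The probability of a tie is
\begin{equation}\label{eq:Q}
1-G=Q(z,w):=\sum_{j\le m/2}\frac{m!}{j!^2(m-2j)!}\Big(\frac{w^2}4\Big)^jz^{m-2j}
=\frac1\pi\int_0^\pi(z+w\cos\phi)^m\,d\phi.
\end{equation}
Since $z+w\le1$, it is nonincreasing along even values of $m$. Let
\[
P=\partial_zQ,\qquad V=w^{-1}\partial_wQ,\qquad D=P-rV.
\]
Both $P$ and $V$ are polynomials in $z$ and $w^2$ with nonnegative coefficients. For even $m$ they have degree $(m-2)/2$ in $w^2$, and $V>0$ unless $z=w=0$.

\begin{lemma}\label{lem:id}
On $\T$,
\[
F_u=P+rV,\qquad F_r=-uV,\qquad G_u=uV,\qquad G_r=D.
\]
The function $K$ is even in $u$ and nonincreasing in $|u|$. Also $K_r=-V$ and $0\le F_u\le K\le m$. If $m$ is even and $r>0$, then $rG_r<G$.
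\end{lemma}

\begin{proof}
Let $\pi_j=\Pp(T_{m-1}=j)$. View $Q$ as a polynomial in the three probabilities $(r+u)/2$, $(r-u)/2$ and $z$, where $w^2/4$ is the product of the first two. Differentiating in each of them gives $m\pi_{\mp1}=(r\mp u)V$ and $m\pi_0=P$. For any function $f$,
\begin{align*}
\partial_u\E f(T_m)&=\tfrac m2\,\E[f(T_{m-1}+1)-f(T_{m-1}-1)],\\
\partial_r\E f(T_m)&=\tfrac m2\,\E[f(T_{m-1}+1)+f(T_{m-1}-1)-2f(T_{m-1})].
\end{align*}
The four identities follow, as does $0\le F_u\le m$. Now $F_u$ is nondecreasing in $w^2$ and $K(u,r)=\int_0^1F_u(\tau u,r)\,d\tau$. This gives the claims on $K$.

Finally, write $\xi=z+w\cos\phi$ and let $\langle\cdot\rangle$ be the average over $\phi\in[0,\pi]$. Euler's identity $zP+w^2V=mQ$ and the strict convexity of $\xi^m$ for even $m$ give
\[
rG_r\le rG_r+uG_u=P-mQ=\langle m\xi^{m-1}(1-\xi)\rangle<\langle1-\xi^m\rangle=G.\qedhere
\]
\end{proof}

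\begin{lemma}\label{lem:curve}
The functions $R$ and $k$ are well defined, even and analytic on $(-1,1)$. The function $k$ decreases strictly on $[0,1)$ to the limit $1$, and $b_m>0$. For even $m$, on the curve $r=R(u)$,
\begin{equation}\label{eq:Rprime}
D<1,\qquad R'(u)=\frac{uV}{1-D}.
\end{equation}
The fixed points of $H$ in $\T\setminus\{0\}$ are $\gamma_0$ and $\gamma_p^\pm$, and $\Sigma$ is positive definite.
\end{lemma}

\begin{proof}
For odd $m$, Lemma~\ref{lem:id} gives
\begin{equation}\label{eq:odd}
F_u(u,1)=K_m(1-u^2)^{(m-1)/2}.
\end{equation}
Together with $F(1,1)=1$, this proves the claims on $k$.

Let $m$ be even and $0\le u<1$. By Lemma~\ref{lem:id}, $G/r$ is strictly decreasing in $r$. As $r\downarrow u$ it tends to $(1-(1-u)^m)/u>1$, read as $m$ when $u=0$. At $r=1$ it is less than $1$. So $R(u)$ exists and is unique, and $D<G/r=1$ there. The implicit function theorem gives analyticity and \eqref{eq:Rprime}. Hence
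\[
k'=K_u-VR'\le-\frac{uV^2}{1-D}.
\]
So $k$ is strictly decreasing and $b_m>0$. Also $k(1-)=K(1,1)=1$.

A fixed point $(s,r)\neq 0$ must satisfy $r=R(\mu s)$, and either $s=0$ or $\mu k(\mu s)=1$. This leaves $\gamma_0$ and $\gamma_p^\pm$. These points do lie in $\T$, since they equal $(F,G)(u,R(u))$ for some $|u|<1$. At such a parameter $T_m$ takes both signs with positive probability, and it vanishes with positive probability if $m$ is even. So $\Sigma$, the covariance matrix of $(\sgn T_m,|\sgn T_m|)$, is positive definite.
\end{proof}

\subsection{A Riccati Equation}

In the rest of this section \emph{$m\ge4$ is even and all quantities are evaluated on the curve $r=R(u)$, $0\le u<1$}. The auxiliary letters introduced here are local to the section. Write $\partial=u\,d/du$ for the derivative along the curve. Put
\[
t=z/w,\qquad q(t)=Q(t,1),\qquad d=wV-P,\qquad e=(r-w)V=\frac{u^2V}{r+w}.
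\]
Then $D=-d-e$. The equation of the curve is $Q=z$, so homogeneity gives
\begin{equation}\label{eq:hom}
w^{m-1}=\frac t{q(t)},\qquad P=\frac{tq'(t)}{q(t)},\qquad wV=t(m-P),\qquad d=mt-(1+t)P.
\end{equation}
We use these formulas to regard $P$ and $d$ as functions of $t>0$. A dot denotes $t\,d/dt$.

By \eqref{eq:Rprime}, $\partial z=-u^2V/(1-D)$ and $w\,\partial w=u^2(P-1)/(1-D)$. Since $w^2V/z=m-P$, we obtain
\begin{equation}\label{eq:nu}
\partial\log t=-\nu,\qquad \nu:=\frac{(m-1)u^2}{w^2(1+d+e)}\ge0.
\end{equation}

\begin{lemma}\label{lem:ric}
On the curve, $0<t<3/10$ and $-1/5<d<1/3$. Moreover,
\begin{equation}\label{eq:ric}
\dot P\le2P(1-P/m),\qquad (1-t^2)\dot P=P+d(2P+d).
\end{equation}
\end{lemma}

\begin{proof}
The value $Q(3/13,10/13)$ is at most its value for $m=4$, which is $6531/13^4<3/13$. Hence $r_*>10/13$, and $t<3/10$ at $u=0$. By \eqref{eq:nu}, $t$ decreases along the curve.

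Let $\mathsf L_m$ be the Legendre polynomial. By Laplace's integral,
\[
q(t)=(t^2-1)^{m/2}\,\mathsf L_m\big(t/\sqrt{t^2-1}\big),\qquad t>1.
\]
The zeros of $\mathsf L_m$ are nonzero, symmetric and lie in $(-1,1)$. Thus $q(t)=\prod_{j=1}^{m/2}(t^2+t_j^2)$ with $t_j>0$. With $\beta_j=t^2/(t^2+t_j^2)$ we get $P=2\sum\beta_j$ and $\dot P=4\sum\beta_j(1-\beta_j)$. The inequality in \eqref{eq:ric} follows by Cauchy--Schwarz.

By \eqref{eq:Q}, the coefficients of $q(t)=\sum q_jt^j$ satisfy $(j+2)(j+1)q_{j+2}=(m-j)^2q_j$. The distribution proportional to $q_jt^j$ has mean $P$ and variance $\dot P$. Therefore
\[
\dot P+P^2-P=t^2\big(\dot P+(m-P)^2\big).
\]
As $t(m-P)=P+d$, this is the identity in \eqref{eq:ric}. It implies
\[
(1-t)\dot d=d(1-t-2P-d)-tP.
\]

We claim that $-2t/3<d<1/3$ for $0<t<3/10$. This holds for small $t$, since $d=mt+O(t^2)$. Suppose that $d=1/3$ at some point. Then \eqref{eq:ric} gives $P+\frac13(2P+\frac13)\le2P$. So $P\ge1/3$, and hence $\dot d<0$. Suppose instead that $d=-2t/3$. Then $P=(m+\frac23)t/(1+t)>4t/3$, and
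\[
(1-t)\big(\dot d+\tfrac23t\big)=\tfrac t3\big(P-\tfrac43t\big)>0.
\]
So neither bound can be reached for a first time.
\end{proof}

\subsection{A Single Crossing}

Define
\[
\delta=\tfrac12-D,\qquad \eta=\frac{uV}\delta,\qquad E=F_u-\frac{u^2V^2}\delta,\qquad x=\frac{(m-2)u^2}{w^2}.
\]
Lemma~\ref{lem:ric} gives $\delta>\frac3{10}+e$. We shall see that $1/2$ is an eigenvalue at the ballistic equilibrium exactly when $E=K/2$. The next lemma shows that this cannot happen for small $x$. We then show that, for larger $x$, the quantities $P$ and $V$ decay fast enough to force a downward crossing.

Put $\theta=u/r$ and $\rho=P/(rV)$, so that $F_u=rV(1+\rho)$. Since $uF_u\le uK=F\le G=r$,
\begin{equation}\label{eq:uV}
uV(1+\rho)\le1.
\end{equation}

\begin{lemma}\label{lem:apriori}
If $u>0$ and $E\le K/2$, then $\eta\le1$ and $x>9/8$.
\end{lemma}

\begin{proof}
We first show that $\eta\le1$, and that $\eta\le(1+\rho)/2$ if $\theta\le2/3$.

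Suppose that $\rho\le1$. Since $\delta=\frac12+rV(1-\rho)$, \eqref{eq:uV} gives
\[
\frac1\eta=\frac1{2uV}+\frac{1-\rho}\theta\ge\frac{1+\rho}2+\frac{1-\rho}\theta.
\]
The right side is at least $1$. If $\theta\le2/3$, it is at least $2-\rho\ge2/(1+\rho)$.

Suppose that $\rho>1$. From $\delta>\frac3{10}+e$ and $e\ge\theta\eta\delta/2$ we get $\delta(2-\theta\eta)>3/5$. Hence
\[
\frac r2\ge\frac{uK}2\ge uE=r\eta\delta(1+\rho-\theta\eta)>\frac35r\eta.
\]
So $\eta<5/6$, and both claims hold.

Now assume $x\le9/8$. As $\theta^2=x/(x+m-2)$, we have $\theta\le3/5$ for $m=4$ and $\theta<1/2$ for $m\ge6$. Therefore
\begin{equation}\label{eq:KF}
\frac K{F_u}\ge\frac{2E}{F_u}=2-\frac{2\theta\eta}{1+\rho}\ge2-\theta\ge
\begin{cases}7/5,&m=4,\\3/2,&m\ge6.\end{cases}
\end{equation}
On the other hand, for fixed $r$, the function $F_u$ is a polynomial in $w^2$ of degree $(m-2)/2$ with nonnegative coefficients. So
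\[
\frac K{F_u}\le\int_0^1\Big(1+(1-\tau^2)\frac{u^2}{w^2}\Big)^{(m-2)/2}d\tau.
\]
For $m=4$ the integral equals $1+x/3\le11/8<7/5$. For $m\ge6$ it is at most
\[
\int_0^1\exp\Big(\frac{x(1-\tau^2)}2\Big)d\tau=\sum_{j\ge0}\frac{x^j}{(2j+1)!!}\le1+\frac{x/3}{1-x/5}\le\frac{46}{31}<\frac32.
\]
Both bounds contradict \eqref{eq:KF}.
\end{proof}

\begin{lemma}\label{lem:decay}
If $x\ge9/8$, then $\partial P\le-P/2$ and $\partial V\le-V/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:uV}, $e\le u/(r+w)$. Hence $e\le1$, and also $e\le u/(2w)\le\sqrt{x/8}\le x/3$. We shall use $1\le8x/9$ as well.

By \eqref{eq:ric}, $\dot P\ge(1+2d)P$. The ratio $(1+2d)/(1+d+e)$ increases in $d$, and $d>-1/5$. So \eqref{eq:nu} gives
\[
-\frac{\partial P}P=\nu\frac{\dot P}P\ge\frac{x(1+2d)}{1+d+e}\ge\frac{3x}{4+5e}\ge\frac{27}{47}>\frac12.
\]
By \eqref{eq:hom}, $V=t(m-P)/w$ and $\dot w/w=(1-P)/(m-1)$. Using the inequality in \eqref{eq:ric},
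\[
-\frac{\partial V}V=\nu\Big(1-\frac{\dot P}{m-P}+\frac{P-1}{m-1}\Big)
\ge\nu\,\frac{m-2}{m-1}\Big(1-\frac Pm\Big)=\frac x{1+t}\cdot\frac{1+d/m}{1+d+e}.
\]
The last fraction decreases in $d$, because $1+e<m$. Since $d<1/3$ and $t<3/10$,
\[
-\frac{\partial V}V\ge\frac{10}{13}\cdot\frac x{4/3+e}\ge\frac{10}{13}\cdot\frac{27}{41}>\frac12.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cross}
There is $u_3\in(0,1)$ such that $E-K/2$ is positive on $[0,u_3)$, zero at $u_3$ and negative on $(u_3,1)$.
\end{proposition}

\begin{proof}
At $u=0$ we have $E=K$. As $u\to1$ we have $z,w\to0$, so $E\le F_u\to0$ while $K\to1$. It suffices to show that $\partial(E-K/2)<0$ at every zero. At a zero, Lemmas~\ref{lem:apriori} and~\ref{lem:decay} apply.

Write
\[
E=F_u-2uV\eta+\delta\eta^2=(1-\eta^2)P+\big(r(1+\eta^2)-2u\eta\big)V+\tfrac12\eta^2.
\]
The coefficients of $P$ and $V$ are nonnegative. The value $\eta=uV/\delta$ minimizes this quadratic in $\eta$, so we may hold $\eta$ fixed when differentiating. Hence
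\[
\partial E\le-\tfrac12\big(E-\tfrac12\eta^2\big)+(1+\eta^2)V\partial r-2uV\eta.
\]
Here $uV=\eta\delta$, and $V\partial r=\eta^2\delta^2/(\delta+\frac12)$ by \eqref{eq:Rprime}. As $\eta\le1$ and $\delta>3/10$, the last two terms sum to at most $-\eta^2\delta/(\delta+\frac12)\le-\frac38\eta^2$. Thus $\partial E<-E/2$.

Differentiating $uK=F$ along the curve gives
\[
K+\partial K=F_u-\frac{u^2V^2}{\delta+1/2}\ge E.
\]
At a zero, this says $\partial K\ge-E$. Therefore $\partial(E-K/2)<0$.
\end{proof}

\section{Applications of Stochastic Approximation}\label{sec:sa}

In this section $m\ge2$ is arbitrary. We use Theorem~\ref{thm:crit}, whose proof in Section~\ref{sec:proofs} relies only on Section~\ref{sec:drift}. Implied constants in almost sure estimates may be random.

Put $h=H-\mathrm{id}$ and $\eps_{n+1}=(X_{n+1},X_{n+1}^2)-H(\Gamma_n)$. By \eqref{eq:H}, the $\eps_n$ are bounded martingale differences, and
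\begin{equation}\label{eq:sa}
\Gamma_{n+1}=\Gamma_n+\frac{h(\Gamma_n)+\eps_{n+1}}{n+1}.
\end{equation}
We also have
\begin{equation}\label{eq:an}
\E_nX_{n+1}=a_n\frac{S_n}n,\qquad a_n:=\mu K(\mu s_n,r_n).
\end{equation}

\subsection{Convergence}

The first lemma controls the probability that the walk stays lazy for a long time. An exponent larger than $1$ is what the variance estimates require.

\begin{lemma}\label{lem:tail}
There is $\delta\in(0,1)$ such that $\Pp(r_n<r_*-n^{-\delta})=O(n^{-5/4})$.
\end{lemma}

\begin{proof}
We may assume that $m$ is even. Put $g(r)=G(0,r)$, so that $G(u,r)\ge g(r)$. The polynomial $g(r)/r$ decreases from $m$, equals $1$ at $r_*$, and has negative derivative there. Hence $g(r)/r-1\ge c(r_*-r)$ on $[0,r_*]$. Comparison with $m=2$ also gives $g(r)/r-1\ge1-3r/2$.

Choose an integer $j\ge3$ with $jc\ge9/4$, and let $\varphi(r)=((r_*-r)^+)^j$. Then, on $[0,1]$,
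\begin{equation}\label{eq:phi}
\Big(\frac gr-1\Big)\Big(\frac32\varphi-r\varphi'\Big)\ge\Big(\frac32-\frac94r+jcr\Big)\varphi\ge\frac32\varphi.
\end{equation}
Let
\[
W_n=n^{3/2}\prod_{i=2}^{N_n-1}\Big(1-\frac3{2i}\Big),\qquad Z_n=W_n\varphi(r_n).
\]
Since $N_n\ge2$, we have $W_n\asymp r_n^{-3/2}$. In particular $c\le W_n\le C(1+Z_n)$. With $r=r_n$ and $G=G(\mu s_n,r_n)$,
\[
\frac{\E_nZ_{n+1}}{W_n}=\Big(1+\frac1n\Big)^{3/2}\Big\{(1-G)\,\varphi\Big(r-\frac r{n+1}\Big)+G\Big(1-\frac3{2nr}\Big)\varphi\Big(r+\frac{1-r}{n+1}\Big)\Big\}.
\]
The right side is nonincreasing in $G$, so it is bounded by its value at $G=g(r)$. By Taylor's formula and $g(r)\le mr$, that value is
\[
\varphi-\frac1n\Big(\frac gr-1\Big)\Big(\frac32\varphi-r\varphi'\Big)+O\Big(n^{-2}\big((r_*-r)^++n^{-1}\big)^{j-2}\Big),
\]
uniformly in $r$. By Young's inequality the error is at most $\varphi/(10n)+Cn^{-1-j/2}$. With \eqref{eq:phi} we get
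\[
\E Z_{n+1}\le\Big(1-\frac7{5n}+Cn^{-5/2}\Big)\E Z_n+Cn^{-5/2}.
\]
So $\E\varphi(r_n)\le C\,\E Z_n=O(n^{-7/5})$. Markov's inequality gives the claim with $\delta=1/(10j)$.
\end{proof}

\begin{lemma}\label{lem:limit}
Almost surely $\Gamma_n$ converges to one of $\gamma_0$, $\gamma_p^+$, $\gamma_p^-$.
\end{lemma}

\begin{proof}
We use the limit set theorem \cite[Propositions 4.1 and 4.2, Corollary 5.4, Theorem 5.7]{benaim}. For a bounded recursion \eqref{eq:sa} with smooth drift and bounded martingale differences, it says the following. Almost surely the set $\mathcal L$ of limit points is compact and invariant, in both time directions, under the flow of $h$. If $\mathcal L$ meets the basin of an asymptotically stable equilibrium, then it reduces to that point.

By Lemma~\ref{lem:tail} and Borel--Cantelli, $\mathcal L\subset\T_*:=\T\cap\{r\ge r_*\}$. The set $\T_*$ is forward invariant, because $H(\T)\subset\T$ and $G(u,r_*)\ge r_*$. The flow is
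\[
s'=s\big(\mu K(\mu s,r)-1\big),\qquad r'=G(\mu s,r)-r.
\]
If $\mathcal L\subset\{s=0\}$, then $r'=0$ at the point of $\mathcal L$ with largest $r$. In that case $\mathcal L=\{\gamma_0\}$.

Let $a\le1$. Take a point of $\mathcal L$ that maximizes $|s|$, and suppose $s\ne0$. There $s'=0$, so $\mu>0$ and
\[
1=\mu K(\mu s,r)\le\mu K(0,r)\le a\le1.
\]
For odd $m$ the first inequality is strict, a contradiction. For even $m$ we must have $r=r_*$. But then $r'>0$ and the backward orbit leaves $\T_*$, again a contradiction. So $\mathcal L=\{\gamma_0\}$.

Let $a>1$. The points $\gamma_p^\pm$ are asymptotically stable, since $\lambda_p<1$. By symmetry it suffices to show that $\gamma_p^+$ attracts every point of $\T_*\cap\{s>0\}$. For odd $m$ this follows from the monotonicity of $k$.

For even $m$, consider the derivative of $\log s-Cr$ along the flow, namely $\mu K-1-C(G-r)$. On $[r_*,1]$ we have $r-G(0,r)\ge c(r-r_*)$. So for large $C$ this derivative is at least $a-1$ on $\T_*\cap\{s=0\}$, and it is positive nearby. Hence the $\omega$-limit set of an orbit with $s>0$ is a compact subset of the convex set $\T_*\cap\{s>0\}$. On that set, Lemma~\ref{lem:id} gives
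\[
\operatorname{div}\frac h{sr}=\frac{\mu^2K_u}r+\frac1s\,\partial_r\Big(\frac Gr\Big)<0.
\]
Dulac's criterion excludes periodic orbits. By the Poincar\'e--Bendixson theorem, the $\omega$-limit set contains an equilibrium. This can only be the stable point $\gamma_p^+$.
\end{proof}

The next lemma excludes $\gamma_0$ when $a>1$ and is the starting point when $a=1$. As in \cite{pemantle}, we prove a uniform conditional chance of escape and then use a zero-one argument. For $m=2$ and $a=1$, the conclusion was obtained in \cite{ngo} by a coupling.

\begin{lemma}\label{lem:escape}
Let $a\ge1$. Almost surely on $\{\Gamma_n\to\gamma_0\}$, the sign of $S_n$ is eventually constant and $|S_n|=n^{a+o(1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:an}, $S_{n+1}=(1+a_n/n)S_n+\xi_{n+1}$, where $0\le a_n\le m$ and the $\xi_n$ are martingale differences bounded by $2$. Fix $N$. Let $\tau$ be the first $n\ge N$ with $a_n<3/4$ or $\E_n\xi_{n+1}^2<r_*/2$. For $n\ge\tau$, replace $a_n$ by $1$ and $\xi_{n+1}$ by an independent $\Rad(1/2)$ variable. Keep the same notation for the modified recursion.

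Put $\Pi_n=\prod_{i=N}^{n-1}(1+a_i/i)$. Then $S_n/\Pi_n$ is a martingale bounded in $L^2$. Its limit $M$ satisfies
\[
\Pi_nM=S_n+\sum_{i\ge n}\frac{\Pi_n}{\Pi_{i+1}}\xi_{i+1},\qquad c\Big(\frac ni\Big)^m\le\frac{\Pi_n}{\Pi_{i+1}}\le C\Big(\frac ni\Big)^{3/4}.
\]
The weights are predictable. Orthogonality and Burkholder's inequality give
\[
\E_n(\Pi_nM)^2\ge c(S_n^2+n),\qquad \E_n(\Pi_nM)^4\le C(S_n^2+n)^2.
\]
By Cauchy--Schwarz, $\E_n\mathbf 1_{\{M\ne0\}}\ge c$ for all $n\ge N$. L\'evy's zero-one law shows that $M\ne0$ almost surely.

On $\{\Gamma_n\to\gamma_0\}$ we have $\tau=\infty$ for some $N$. Then nothing was modified, and $\Pi_n=n^{a+o(1)}$.
\end{proof}

\subsection{Linearization}

\begin{lemma}\label{lem:rate}
Suppose that $Y_{n+1}=(I+J_n/n)Y_n+M_{n+1}-M_n$, where $M_n=O(n^{1/2+\epsilon})$ for every $\epsilon>0$. Suppose that $J_n$ converges to a matrix whose eigenvalues have real part at most $\lambda$, where $\lambda\ge1/2$. Then $Y_n=O(n^{\lambda+\epsilon})$ for every $\epsilon>0$.
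\end{lemma}

\begin{proof}
In a suitable Euclidean norm, $\|I+J_n/n\|\le1+(\lambda+\epsilon)/n$ for large $n$. Hence
\[
|Y_{n+1}-M_{n+1}|\le\Big(1+\frac{\lambda+\epsilon}n\Big)|Y_n-M_n|+Cn^{-1/2+\epsilon/2}.
\]
Iterating proves the claim.
\end{proof}

By Azuma's inequality, a martingale with bounded increments almost surely satisfies the hypothesis on $M_n$. Gaussian approximations like the next one are standard for recursive algorithms; compare \cite{zhang}. We give the proof because the limit point is random.

\begin{proposition}\label{prop:lin}
Let $p\ne p_2$. Write $\gamma=\gamma_p^+$, $\lambda=\lambda_p$ and $Y(t)=\lfloor t\rfloor(\Gamma_{\lfloor t\rfloor}-\gamma)$. The following hold almost surely on $\Omega_+=\{\Gamma_n\to\gamma\}$.
\begin{enumerate}
\item[i)] If $\lambda>1/2$, then $t^{-\lambda}Y(t)$ converges to a vector in the range of $\mathsf P$.
\item[ii)] If $\lambda\le1/2$, then, on a suitable probability space, there is a Brownian motion $B$ with covariance $\Sigma$ such that
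\[
Y(t)-\int_1^t(t/v)^J\,dB(v)=\begin{cases}o(\sqrt t),&\lambda<1/2,\\O(\sqrt t),&\lambda=1/2.\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M_n=\sum_{n_0<i\le n}\eps_i$ and $\bar\lambda=\max(\lambda,1/2)<1$. We have
\[
Y(n+1)-Y(n)=H(\Gamma_n)-H(\gamma)+\eps_{n+1}.
\]
On $\Omega_+$, Lemma~\ref{lem:rate} gives $Y(n)=O(n^{\bar\lambda+\epsilon})$ for every $\epsilon>0$. Expanding $H$ to first order and summing, we obtain
\[
Y(t)=\int_1^tJY(v)\frac{dv}v+\mathcal E(t),\qquad \mathcal E(t)=M_{\lfloor t\rfloor}+O(t^{2\bar\lambda-1+\epsilon}).
\]
The solution of this linear equation is
\begin{equation}\label{eq:duhamel}
Y(t)=\mathcal E(t)+J\int_1^t(t/v)^J\mathcal E(v)\frac{dv}v.
\end{equation}
If $\lambda>1/2$, then $\mathcal E(t)=O(t^\beta)$ for some $\beta<\lambda$. So $t^{-\lambda}Y(t)\to\lambda\mathsf P\int_1^\infty v^{-\lambda-1}\mathcal E(v)\,dv$, which proves i).

Let $\lambda\le1/2$. Generate the walk from independent uniform variables $\omega_n$ on $[0,1]$. The step $X_{n+1}$ is $1$ if $\omega_{n+1}<(G+F)/2$, is $-1$ if $\omega_{n+1}>1-(G-F)/2$, and is $0$ otherwise, where $(F,G)=H(\Gamma_n)$. The same rule with $\gamma$ in place of $\Gamma_n$ produces bounded, centered, i.i.d.\ vectors $\eps_n'$ with covariance $\Sigma$. They satisfy
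\[
\E_n|\eps_{n+1}-\eps'_{n+1}|^2\le C|\Gamma_n-\gamma|.
\]
On $\Omega_+$ these bounds sum to $O(n^{1/2+\epsilon})$. So the strong law for martingales gives $M_n-\sum_{i\le n}\eps_i'=O(n^{1/3})$ there.

Partial sums of bounded centered i.i.d.\ vectors can be coupled with a Brownian motion of the same covariance, with almost sure error $O(n^{1/3})$ \cite{einmahl}. Thus $\mathcal E(t)=B(t)+O(t^{1/3})$ on $\Omega_+$. Substituting in \eqref{eq:duhamel} and integrating by parts gives ii).
\end{proof}

\subsection{Absolute Continuity}

The following criterion combines Lindeberg's replacement method with Gaussian smoothing. The idea of proving absolute continuity by comparison with a conditionally Gaussian variable is used for stochastic differential equations by Fournier and Printems \cite{fp}.

\begin{lemma}\label{lem:ac}
Let $(Z_n)$ be an adapted sequence of real variables, each of them bounded, that converges to a finite limit $Z_\infty$ on an event $\Omega'$. Put $\Delta_n=Z_{n+1}-Z_n$. Let $v_n=n^{-\theta_1}(\log n)^{\theta_2}$ with $\theta_1>1$. Let $w_n:\mathbb R\to[1/C,C]$ be deterministic $C$-Lipschitz functions. Suppose that, for some $\delta>0$, almost surely on $\Omega'$ and for all large $n$,
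\begin{equation}\label{eq:ac}
|\E_n\Delta_n|\le n^{-\frac12-\delta}v_n^{\frac12},\qquad
|\E_n\Delta_n^2-v_nw_n(Z_n)|\le n^{-\delta}v_n,\qquad
\E_n|\Delta_n|^3\le n^{\frac12-\delta}v_n^{\frac32}.
\end{equation}
Then $\Pp(\Omega'\cap\{Z_\infty\in A\})=0$ for every Borel set $A$ of Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $\tau_n^2=\sum_{i\ge n}v_i\asymp nv_n$. Decrease $\delta$ so that $\delta<1$ and $\tau_n=O(n^{-\delta})$. Put $\varsigma_n(\zeta)=\sum_{i\ge n}v_iw_i(\zeta)\asymp\tau_n^2$. Let $g(\varsigma,\cdot)$ be the centered normal density with variance $\varsigma$. For an open set $\mathcal O\supset A$ define
\[
f_n(z)=\int_{\mathcal O} g(\varsigma_n(\zeta),z-\zeta)\,d\zeta.
\]
All constants below are deterministic and independent of $\mathcal O$.

For $\varsigma\asymp\tau_n^2$ and $j\le4$ we have $|\partial_x^jg(\varsigma,x)|\le C\tau_n^{-j}g(C\tau_n^2,x)$. Hence $|f_{n+1}^{(j)}|\le C\tau_n^{-j}$. The heat equation and the Lipschitz property of $w_n$ give
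\[
f_n(z)-f_{n+1}(z)=\tfrac12v_nw_n(z)f_{n+1}''(z)+O\big(v_n\tau_n^{-1}+v_n^2\tau_n^{-4}\big).
\]
The error is $O(n^{-1-\delta})$. Whenever \eqref{eq:ac} holds at time $n$, Taylor's formula therefore yields
\[
\E_nf_{n+1}(Z_{n+1})\le f_n(Z_n)+Cn^{-1-\delta}.
\]
Let $\Omega_{N,n}$ be the event that \eqref{eq:ac} holds at all times in $[N,n)$. It is determined at time $n-1$. By induction,
\[
\E[f_n(Z_n);\Omega_{N,n}]\le\E f_N(Z_N)+CN^{-\delta}\le C|\mathcal O|/\tau_N+CN^{-\delta}.
\]
If $z_n\to z\in \mathcal O$, then $\liminf f_n(z_n)\ge1$, because $\varsigma_n(\zeta)/\varsigma_n(z_n)=1+O(|\zeta-z_n|)$. Fatou's lemma gives
\[
\Pp(\Omega'\cap\Omega_{N,\infty}\cap\{Z_\infty\in A\})\le C|\mathcal O|/\tau_N+CN^{-\delta}.
\]
Let $|\mathcal O|\to0$, and then let $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop:L}
In Proposition~\ref{prop:lin}~i), the first coordinate of the limit has an absolutely continuous law on $\Omega_+$.
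\end{proposition}

\begin{proof}
Put $y=1-\lambda\in(0,1/2)$. Let $\ell$ be a left eigenvector of $J$ for $\lambda$. The nonlinear terms of $h$ may dominate the remaining noise, so we first remove them by Poincar\'e's normal form procedure.

The eigenvalues of $J-I$ are $-y$ and, for even $m$, some $-y'<-1/2$. Use eigen-coordinates $x$ centered at $\gamma$. The operator $\psi\mapsto\nabla\psi\cdot(J-I)x+y\psi$ multiplies $x_1^ix_2^j$ by $y-iy-jy'$, which is nonzero for $i+j\ge2$. Solving degree by degree, we find a polynomial $\psi$ with
\[
\psi(\gamma)=0,\qquad\nabla\psi(\gamma)=\ell,\qquad \nabla\psi\cdot h+y\psi=O(|x|^{\lceil1/y\rceil}).
\]

Let $Z_n=n^y\psi(\Gamma_n)$. On $\Omega_+$ we have $\Gamma_n-\gamma=O(n^{-y})$. So $Z_n\to\ell\cdot\lim n^{-\lambda}Y(n)$. By Theorem~\ref{thm:crit}, this is a fixed nonzero multiple of the first coordinate of the limit. By \eqref{eq:sa}, for each possible value of the next step,
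\[
\Delta_n=n^{y-1}\nabla\psi(\Gamma_n)\cdot\eps_{n+1}+O(n^{y-2}).
\]
The conditional covariance of $\eps_{n+1}$ is $\Sigma+O(n^{-y})$. Thus \eqref{eq:ac} holds with $v_n=n^{2y-2}$, $w_n\equiv\ell^\top\Sigma\ell>0$ and $\delta=y/2$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

We repeatedly use that $(-X_n)$ has the same law as $(X_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For $p\le p_2$ we have $J=a$ if $m$ is odd, and $J=\operatorname{diag}(a,D_0)$ with $D_0=D(0,r_*)$ if $m$ is even. For $m=2$ we have $D=2-3r$, so $D_0=0$. For even $m\ge4$, Lemma~\ref{lem:ric} gives $D_0<1/5$. This proves all claims for $p\le p_2$.

Let $p>p_2$ and $u=\mu c_p$. Since $\mu=1/k(u)$, the map $p\mapsto u$ is an increasing bijection from $(p_2,1)$ to $(0,1)$. Put $A=\mu F_u=F_u/K\le1$. For odd $m$ we have $\lambda_p=A$, and by \eqref{eq:odd},
\[
\frac1A=\int_0^1\Big(\frac{1-\tau^2u^2}{1-u^2}\Big)^{(m-1)/2}d\tau.
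\]
This increases strictly from $1$ to $\infty$, as required.

For even $m$, the matrix $J$ and its characteristic polynomial are
\[
J=\begin{pmatrix}A&-uV\\\mu uV&D\end{pmatrix},\qquad\chi(\lambda)=(\lambda-A)(\lambda-D)+\mu u^2V^2.
\]
As $uV\ne0$, every eigenvector has nonzero first coordinate. Since $\chi(1)>0$ and $A+D<2$, we have $\lambda_p<1$. If $\chi(1/2)<0$, the eigenvalues are real and lie on opposite sides of $1/2$. It remains to check two facts: $\chi(1/2)$ has exactly one zero in $p$, where it passes from negative to positive, and $A+D<1$ whenever $\chi(1/2)\ge0$.

For $m=2$ we have $V=A=1$, $u^2=3r^2-2r$ and $r=2-1/\mu\in(2/3,1)$. Hence $A+D=3-3r<1$ and
\[
\chi(1/2)=\frac{18r^2-23r+6}{4(2-r)}.
\]
The only zero in $(2/3,1)$ is $r=(23+\sqrt{97})/36$, that is, $p=(113+\sqrt{97})/128$.

For $m\ge4$, in the notation of Section~\ref{sec:drift}, we have $\chi(1/2)=\mu\delta(K/2-E)$. The first fact is therefore Proposition~\ref{prop:cross}. If $E\le K/2$, then $\eta\le1$ by Lemma~\ref{lem:apriori}, and
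\[
A=\mu E+\mu\eta^2\delta<\tfrac12+\delta=1-D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Apply Lemma~\ref{lem:limit}. If $a>1$, then Lemma~\ref{lem:escape} and $|S_n|\le n$ exclude the limit $\gamma_0$. The two other limits are equally likely by symmetry. The asymptotics of $c_p$ follow from $1=\mu k(\mu c_p)=a-\mu^3b_mc_p^2+O(c_p^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct} a), b), c)]
By symmetry it suffices to work on $\Omega_+$. There $S_n-n\Lambda_p$ is the first coordinate of $Y(n)$. Part c) follows from Propositions~\ref{prop:lin} and~\ref{prop:L}.

For a) and b), let $U(t)=\int_1^t(t/v)^JdB(v)$. The process $\widetilde B(t)=\int_1^{e^t}v^{-1/2}dB(v)$ is again a Brownian motion with covariance $\Sigma$, and
\[
e^{-t/2}U(e^t)=\int_0^te^{(t-v)(J-I/2)}\,d\widetilde B(v).
\]
Let $\lambda_p<1/2$. The first coordinate of this process differs by $o(1)$ from a centered stationary Gaussian process $\xi(t)$ with variance $\sigma_p^2$. The covariance function of $\xi$ is Lipschitz and decays exponentially. For such a process, $\limsup\pm\xi(t)/\sqrt{2\log t}=\sigma_p$ almost surely \cite{pickands}.

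Let $\lambda_p=1/2$. Then $\mathsf PU(t)=\sqrt t\,\mathsf P\widetilde B(\log t)$, and the law of the iterated logarithm for Brownian motion applies. The remainder $(I-\mathsf P)U(t)$ is $O(\sqrt{t\log\log t})$ by the previous case.

In both cases $\sigma_p>0$, by Lemma~\ref{lem:curve} and Theorem~\ref{thm:crit}. Proposition~\ref{prop:lin} transfers the laws of the iterated logarithm to the walk.

The normalized first coordinate of $U(n)$ converges in law to $N(0,\sigma_p^2)$. It is jointly Gaussian with $B$, and its covariance with $B(t)$ tends to $0$ for each fixed $t$. So it is asymptotically independent of every event determined by $B$. Conditioning on $B$ extends this to every fixed event, in particular to $\Omega_+$. The central limit theorems follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct} d)]
Here $a=1$ and $\Gamma_n\to\gamma_0$. By Lemma~\ref{lem:escape} and symmetry, we may work on the event that $s_n>0$ eventually. On this event $s_n=n^{o(1)}$.

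\emph{Step 1: reduction to one dimension.} Let $m$ be even. The eigenvalues of the Jacobian of $h$ at $\gamma_0$ are $0$ and $D_0-1<-1/2$. The center manifold reduction theorem \cite[Section 5.1]{sstc} gives local coordinates $(x,y)$ centered at $\gamma_0$, of any prescribed finite smoothness, in which the flow is
\[
x'=f(x),\qquad y'=\big(D_0-1+g(x,y)\big)y,\qquad g(0,0)=0.
\]
We take them of class $C^8$ and extend them to $C^8$ functions on the plane. The invariant curve $\{y=0\}$ is a graph $r=\varphi(s)=r_*+O(s^2)$. Reparametrize $x$ so that $x=s$ on this curve. Then $s=x+O(|y|)$, and
\[
f(s)=s\big(\mu K(\mu s,\varphi(s))-1\big)=O(s^3).
\]
By invariance, $G(\mu s,\varphi)-\varphi=\varphi'f=O(s^4)$. Hence $\varphi(s)=R(\mu s)+O(s^4)$, and $f(s)=s(\mu k(\mu s)-1)+O(s^5)$. So, for some constant $\beta'$,
\begin{equation}\label{eq:f}
f(x)=-\beta x^3+\beta'x^5+O(x^6),\qquad\beta=\mu^3b_m=\frac1{2\kappa_m^2}.
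\end{equation}
Let $(x_n,y_n)$ be the coordinates of $\Gamma_n$. By \eqref{eq:sa},
\[
(n+1)y_{n+1}=\Big(1+\frac{D_0+o(1)}n\Big)ny_n+\nabla y(\Gamma_n)\cdot\eps_{n+1}+O(1/n).
\]
Lemma~\ref{lem:rate} gives $y_n=O(n^{-1/4})$. Thus $x_n=s_n+O(n^{-1/4})$ is eventually positive, and $x_n=n^{o(1)}$.

For odd $m$, take $x=s$ and $y=0$. Then \eqref{eq:f} holds directly.

\emph{Step 2: convergence.} Let $\psi$ be a primitive of $1/f$ on a small interval $(0,x_0)$. By \eqref{eq:f}, we may choose it so that
\begin{equation}\label{eq:psi}
\psi(x)=\frac1{2\beta x^2}-\frac{\beta'}{\beta^2}\log x+o(1),\qquad x\downarrow0.
\end{equation}
Put $Z_n=\psi(x_n)-\log n$ if $0<x_n<x_0$, and $Z_n=0$ otherwise. We have $x_{n+1}-x_n=O(1/n)$, and $\psi'$ and $\psi''$ are at most $n^{o(1)}$ within that distance of $x_n$. Since $\nabla x\cdot h=f(x)$, Taylor's formula gives, for each possible value of the next step,
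\begin{equation}\label{eq:dZ}
\Delta_n=\frac{\nabla x(\Gamma_n)\cdot\eps_{n+1}}{nf(x_n)}+O(n^{-2+o(1)}).
\end{equation}
The errors are summable, and so are the conditional variances of the martingale terms. Hence $Z_n$ converges to a finite limit $Z_\infty$. By \eqref{eq:psi}, first $x_n^{-2}\sim2\beta\log n$, and then
\[
x_n^{-2}=2\beta\log n-\frac{\beta'}\beta\log\log n+2\beta Z_\infty-\frac{\beta'}\beta\log(2\beta)+o(1).
\]
Since $s_n^{-2}-x_n^{-2}\to0$, this is the required expansion, with $\varrho_m=-\beta'/\beta$.

\emph{Step 3: the density.} The conditional variance of $\nabla x(\Gamma_n)\cdot\eps_{n+1}$ is a $C^1$ function of $\Gamma_n$ that is positive at $\gamma_0$. Let $\omega(x)$ be its restriction to $\{y=0\}$. By \eqref{eq:dZ},
\[
\E_n\Delta_n^2=\frac{\omega(x_n)}{n^2f(x_n)^2}\big(1+O(n^{-1/4})\big),\qquad x_n=\psi^{-1}(\log n+Z_n).
\]
Fix $M>0$. For large $n$, set $v_n=n^{-2}(\log n)^3$ and
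\[
w_n(z)=(\log n)^{-3}\,\frac\omega{f^2}\big(\psi^{-1}(\log n+z)\big),\qquad|z|\le M.
\]
Extend $w_n$ continuously by constants outside $[-M,M]$. By \eqref{eq:f} and \eqref{eq:psi}, $w_n\asymp1$. The derivative of $\log w_n$ is $f\omega'/\omega-2f'$, which is bounded. Thus \eqref{eq:ac} holds with $\delta=1/8$ on $\{|Z_\infty|<M\}$. Apply Lemma~\ref{lem:ac} and let $M\to\infty$. As $\Theta$ is a nonconstant affine function of $Z_\infty$, it has a density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
By symmetry $\Var(S_n)=\E S_n^2$. For $p>p_2$ the claim follows from Theorem~\ref{thm:lln} and bounded convergence. In the other cases, Theorem~\ref{thm:fluct} and Fatou's lemma give the lower bound. It remains to prove either the matching upper bound or uniform integrability.

\emph{Case $a\le0$.} Here $a_n\le0$. By \eqref{eq:an}, $\E S_{n+1}^2\le\E S_n^2+1$ and $\E S_{n+1}^4\le\E S_n^4+8\E S_n^2+3$. So $\E S_n^4=O(n^2)$, and $S_n^2/n$ is uniformly integrable.

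For $a>0$, Lemma~\ref{lem:id} gives $0\le a_n\le\mu K(0,r_n)\le a+C(r_*-r_n)^+$. By Lemma~\ref{lem:tail}, we have $a_n\le a+C_0n^{-\delta}$ outside an event $\mathcal B_n$, determined at time $n$, of probability $O(n^{-5/4})$. Put
\[
\Pi_n=\prod_{i<n}\big(1+a/i+C_0i^{-1-\delta}\big).
\]
Then $\Pi_n/n^a$ converges to a positive constant.

\emph{Case $0<a\le1/2$.} We have $\E X_{n+1}^2\to r_*$ and $n\Pp(\mathcal B_n)\to0$. Hence
\[
\E S_{n+1}^2=\E S_n^2+\frac2n\E(a_nS_n^2)+\E X_{n+1}^2\le\frac{\Pi_{n+1}^2}{\Pi_n^2}\E S_n^2+r_*+o(1).
\]
So $\E S_n^2\le(r_*+o(1))\,n^{2a}\sum_{i\le n}i^{-2a}$, which is the required bound.

\emph{Case $1/2<a<1$.} Let $Z_n=S_n/\Pi_n$ and $\Phi_M(z)=((|z|-M)^+)^2$. As $\Phi_M'$ is $2$-Lipschitz,
\[
\E_n\Phi_M(Z_{n+1})\le\Phi_M(\E_nZ_{n+1})+\Pi_n^{-2}.
\]
Outside $\mathcal B_n$ we have $|\E_nZ_{n+1}|\le|Z_n|$. On $\mathcal B_n$ we still have $|\E_nZ_{n+1}|\le|Z_n|+1/\Pi_n$, which increases $\Phi_M$ by at most $3n/\Pi_n^2$. Therefore
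\[
\E\Phi_M(Z_{n+1})\le\E\Phi_M(Z_n)+Cn^{-2a},
\]
with $C$ independent of $M$. Given $N$, choose $M$ so that $\Phi_M(Z_n)=0$ for all $n\le N$. Then $\sup_n\E\Phi_M(Z_n)\le CN^{1-2a}$. So $(Z_n^2)$ is uniformly integrable, and $\E S_n^2/n^{2a}\to\E L_p^2<\infty$. The limit is positive because $L_p$ has a density.

\emph{Case $a=1$.} Let $\Psi(s,r)=s^4e^{-\epsilon r}$. Then $\nabla\Psi\cdot h=\Psi\,\Xi$, where
\[
\Xi=4\big(\mu K(\mu s,r)-1\big)-\epsilon\big(G(\mu s,r)-r\big).
\]
For even $m$, the function $V(\mu s,r)$ is bounded away from $0$ on $\T_*$. So Lemma~\ref{lem:id} gives, on $\T_*$,
\[
\mu K-1\le-c(r-r_*),\qquad G-r\ge cs^2-C(r-r_*).
\]
For small $\epsilon>0$ it follows that $\Xi\le-cs^2$ on $\T_*$. For odd $m$ the same bound follows from \eqref{eq:odd}. Since $\Xi$ is Lipschitz, $\Xi(\Gamma_n)\le-cs_n^2+C(r_*-r_n)^+$. By \eqref{eq:sa}, Lemma~\ref{lem:tail} and Jensen's inequality, the numbers $\psi_n=\E\Psi(\Gamma_n)\in[0,1]$ satisfy
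\[
\psi_{n+1}\le\psi_n-\frac cn\psi_n^{3/2}+Cn^{-1-\delta}.
\]
For large $C'$, the sequence $C'(\log n)^{-2}$ satisfies the reverse inequality. Induction gives $\psi_n=O((\log n)^{-2})$. Thus $s_n^2\log n$ is bounded in $L^2$, and so it is uniformly integrable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
For $p\le p_1$, the laws of the iterated logarithm give $\limsup\pm S_n=\infty$, and the steps have size at most $1$. For $p_1<p\le p_2$, use Theorem~\ref{thm:fluct}~c) and d). For $p>p_2$, use Theorem~\ref{thm:lln}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
By Lemma~\ref{lem:id} and Stirling's formula,
\[
K(0,1)=m2^{1-m}\binom{m-1}{\lfloor m/2\rfloor}=\sqrt{2m/\pi}+o(1).
\]
This settles odd $m$. For even $m\ge4$, we have $K_m=K(0,1)+\int_{r_*}^1V\,dr$, with $V$ evaluated at $u=0$, and $r_*>10/13$.

Apply Laplace's method at $\phi=0$ and $\phi=\pi$ to the integral in \eqref{eq:Q} and to its $w$-derivative. At $u=0$, uniformly in $r\in[10/13,1]$, both $Q$ and $rV/m$ are of the form
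\[
(2\pi mr)^{-1/2}\big(1+o(1)+O((2r-1)^m)\big),
\]
where the last term is nonnegative. The equation $1-r_*=Q$ first gives $1-r_*\asymp m^{-1/2}$, and then $1-r_*\sim(2\pi m)^{-1/2}$. Since $\int_{r_*}^1(2r-1)^mdr=O(1/m)$,
\[
\int_{r_*}^1V\,dr\sim\sqrt{\frac m{2\pi}}\,(1-r_*)\longrightarrow\frac1{2\pi}.\qedhere
\]
\end{proof}

\end{document}
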